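\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SA}{\mathit{SA}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\TT}{\mathit{TT}}
\newcommand{\GN}{\mathit{GN}}
\newcommand{\ccf}{claw-contractible-free}
\tikzset{dot/.style={circle,fill,inner sep=2pt},
         rt/.style={circle,draw,thick,inner sep=2pt}}

\title{A short proof that $e$-positivity is independent of the claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlberg, Foley and van Willigenburg answered a question of Stanley by finding
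infinitely many graphs that do not contract to the claw and are not $e$-positive,
even among claw-free graphs. They deduced that every combination of the properties
claw-free, \ccf\ and $e$-positive occurs infinitely often. We give a short,
self-contained proof of these results, with the same explicit negative coefficients.
The main idea is to evaluate the chromatic symmetric function at scaled $n$-th roots
of unity, where a path on $n$ vertices contributes $1$ if its ends have different
colours and $2-n$ otherwise.
\end{abstract}

\section{Introduction}\label{sec:intro}

The chromatic symmetric function $X_G$ was introduced by Stanley \cite{Stanley} in
1995, and much of the work on it since has concerned when it is $e$-positive, that
is, when its coefficients in the basis of elementary symmetric functions are all
non-negative. The smallest graph for which this fails is the claw $K_{1,3}$, and the
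claw has shaped the subject. Claw-free incomparability graphs are $e$-positive by
Hikita's proof \cite{Hikita} of the Stanley--Stembridge conjecture, whereas general
claw-free graphs need not even be Schur-positive \cite{MM,Prajapati}.

Stanley remarked in \cite{Stanley} that every graph he knew to fail $e$-positivity
could be contracted to the claw. Dahlberg, Foley and van Willigenburg \cite{DFvW}
showed that this is not so in general, using three families that they named the
saltire, augmented saltire and triangular tower graphs. They went on to show that
being claw-free, being \ccf\ and being $e$-positive are independent properties.
To find their negative coefficients they expand $X_G$ in power sums and enumerate
edge subsets, in five main cases for the saltires and seven for the towers, most with
further subcases. The counts for the augmented saltires are stated by analogy.
For the other combinations of properties they draw on
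\cite{DSvW,FoleyEtAl,GebSag,OS,Stanley}.

Here we prove all of these theorems directly from the definition of $X_G$. We give the
variables complex values for which all but one or two of the $e_k$ vanish, so that the
coefficient we want becomes a weighted count of colourings. A long path can then be
replaced by a number that depends only on whether its ends have the same colour. For a
triangular tower this leaves only two triangles to colour, and the calculation takes
one line. The single identity \eqref{eq:key} behind this reduction also supplies the
$e$-positive families.

Several ingredients are known. All the graphs that we show are not $e$-positive appear
in \cite{DFvW}, and our checks for claw contraction follow that paper in using a
criterion of Brouwer and Veldman \cite{BV}. Evaluating symmetric functions at roots of
unity is classical. Lemma~\ref{lem:pendant} is a commuting-variable version of the
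method of Gebhard and Sagan \cite{GebSag}; see \cite{AWvW,LW} for related rooted
functions, and \cite{TV} for much more general $e$-positivity results on glued graphs.
The closest work in technique is that of Vailaya \cite{Vailaya}, who uses matrices of
weighted colourings, the polynomials $e_k^{(i)}$ and the identities \eqref{eq:basic}
to prove that proper circular arc graphs are $e$-positive. To our knowledge
Lemma~\ref{lem:path} and its use in producing negative coefficients are new. None of
the results just cited is needed in our proofs.

The sections are arranged as in \cite{DFvW}, with one addition.
Section~\ref{sec:background} fixes notation, and the additional
Section~\ref{sec:paths} contains our two lemmas on paths. The independence theorem,
Theorem~\ref{the:main}, is proved in Section~\ref{sec:eight} using the families in
Table~\ref{tab:eight}. Since it asks for just one infinite family in each case, we have
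chosen whichever is quickest to verify, so not every row agrees with \cite{DFvW}. The
two rows that answer Stanley's question do agree, and they are established in
Section~\ref{sec:saltires} for the saltires and augmented saltires, and in
Section~\ref{sec:towers} for the triangular towers.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
claw-free & \ccf & $e$-positive & family\\
\hline\hline
yes & yes & yes & $P_m$, $m\geq1$\\ \hline
yes & yes & no  & $\TT_{n,n,n}$, $n\geq3$\\ \hline
yes & no  & yes & $B_m$, $m\geq1$\\ \hline
yes & no  & no  & $\GN_n$, $n\geq3$\\ \hline
no  & yes & yes & $T_m$, $m\geq1$\\ \hline
no  & yes & no  & $\SA_{n,n}$, $\AS_{n,n}$, $\AS_{n,n+1}$, $n\geq3$\\ \hline
no  & no  & yes & $U_m$, $m\geq1$\\ \hline
no  & no  & no  & $K_{1,4n-1}$, $n\geq1$\\ \hline
\end{tabular}
\caption{The families used to prove Theorem~\ref{the:main}.}
\label{tab:eight}
\end{table}

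\section{Background}\label{sec:background}

Let $e_k$ be the sum of all products of $k$ distinct variables from
$x_1,x_2,\ldots$, with $e_0=1$. The products
$e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$, indexed by partitions $\lambda$, form a
basis of the symmetric functions. We write $[e_\lambda]f$ for the coefficient of
$e_\lambda$ in $f$, and call $f$ \emph{$e$-positive} if none of these coefficients is
negative. The partition with $k$ parts equal to $n$ is denoted $(n^k)$.

Let $e_k^{(i)}$ be $e_k$ with $x_i$ set to $0$, and let $e_k^{(i,j)}$ be $e_k$ with both
$x_i$ and $x_j$ set to $0$. Comparing monomials gives, for $k\geq0$,
\begin{equation}\label{eq:basic}
e_{k+1}=e_{k+1}^{(i)}+x_ie_k^{(i)}
\qquad\text{and}\qquad
\sum_i x_ie_k^{(i)}=(k+1)e_{k+1}.
\end{equation}

Graphs are finite and simple, and $P_m$ is the path on $m$ vertices. By a
\emph{colouring} we always mean a proper one: a map $\kappa$ from the vertices to the
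positive integers that takes different values on adjacent vertices.

\begin{definition}[{\cite[Definition 2.1]{Stanley}}]
The \emph{weight} of a colouring $\kappa$ is $\prod_v x_{\kappa(v)}$, and the
\emph{chromatic symmetric function} $X_G$ is the total weight of all colourings of $G$.
We call $G$ \emph{$e$-positive} if $X_G$ is.
\end{definition}

Given a finite non-empty set $S$ of positive integers with largest element $q$, choose
complex numbers $x_1,\ldots,x_q$ such that
\[
(z+x_1)\cdots(z+x_q)=z^q+\sum_{k\in S}z^{q-k},
\]
and put $x_i=0$ for $i>q$. We call this the \emph{$S$-evaluation}. Under it $e_k=1$
for $k\in S$, and $e_k=0$ for every other $k\geq1$. For instance, the
$\{n\}$-evaluation uses the $n$-th roots of unity multiplied by a common constant.
Computing $X_G$ from its $e$-expansion and from its definition yields the following.

\begin{observation}\label{obs:eval}
The sum of $[e_\lambda]X_G$ over all $\lambda$ whose parts lie in $S$ equals the total
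weight, under the $S$-evaluation, of the colourings of $G$ with colours $1,\ldots,q$.
If this number is negative, then $G$ is not $e$-positive.
\end{observation}

We now turn to the claw $K_{1,3}$. A graph is \emph{claw-free} if no induced subgraph is
a claw. This certainly holds if the neighbours of each vertex can be covered by two
cliques. A graph \emph{contracts to the claw} if contracting some edges and merging
parallel edges produces a claw, and is \emph{\ccf} otherwise. Equivalently, it
contracts to the claw if its vertices can be partitioned into sets $C,L_1,L_2,L_3$,
each inducing a connected subgraph, with an edge from $C$ to each $L_r$ and no edge
between two different $L_r$. The next lemma is a special case of
\cite[Theorem 3]{BV}, and we include its proof.

\begin{lemma}\label{lem:BV}
A connected graph $G$ contracts to the claw if and only if it has an independent set
$I$ of three vertices such that $G-I$ is connected.
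\end{lemma}

\begin{proof}
Given $I$, let the $L_r$ be its three singletons and let $C$ be the set of remaining
vertices. Conversely, given $C,L_1,L_2,L_3$, let $I$ consist of one vertex from each
$L_r$, chosen as far from $C$ as possible. Then $I$ is independent, and a shortest path
to $C$ from any vertex outside $I$ avoids $I$. Hence $G-I$ is connected.
\end{proof}

Call a path in $G$ a \emph{thread} if its interior vertices have degree $2$ in $G$.

\begin{lemma}\label{lem:thread}
Let $Q$ be a thread of $G$ that misses at least two vertices of $G$. If an independent
set $I$ of three vertices meets $Q$ at least twice, then $G-I$ is disconnected.
Consequently, a connected graph is \ccf\ if its vertices can be partitioned into two
threads, each with at least two vertices.
\end{lemma}

\begin{proof}
Take two members of $I$ that are consecutive along $Q$. They are not adjacent, so the
vertices between them form a non-empty component of $G-I$. It is not the only
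component, since at most one vertex outside $Q$ is deleted. For the last claim, any
three vertices include two on the same thread, so Lemma~\ref{lem:BV} applies.
\end{proof}

\section{Two lemmas on paths}\label{sec:paths}

Both lemmas of this section come from the identity
\begin{equation}\label{eq:key}
\sum_{j\neq i}x_je_k^{(j)}=(k+1)e_{k+1}-x_ie_k^{(i)}=k\,e_{k+1}+e_{k+1}^{(i)},
\end{equation}
which is immediate from \eqref{eq:basic}.

Let $G$ be a graph with a root vertex $v$. Define $R_G(i)$ by letting $x_iR_G(i)$ be
the total weight of the colourings of $G$ in which $v$ has colour $i$. Let $G^+$ be
obtained by attaching a new leaf to $v$ and making that leaf the root. Then
\begin{equation}\label{eq:plus}
X_G=\sum_ix_iR_G(i)\qquad\text{and}\qquad R_{G^+}(i)=\sum_{j\neq i}x_jR_G(j).
\end{equation}
We say that $G$ is \emph{positively rooted} if $R_G(i)$ is a finite sum
$\sum_{k\geq0}f_ke_k^{(i)}$, where the $f_k$ are $e$-positive symmetric functions not
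depending on $i$.

\begin{lemma}\label{lem:pendant}
If $G$ is positively rooted, then $G$ is $e$-positive and $G^+$ is positively rooted.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, \eqref{eq:key} and \eqref{eq:plus} we have
$X_G=\sum_k(k+1)f_ke_{k+1}$ and
$R_{G^+}(i)=\sum_kf_k\bigl(ke_{k+1}+e_{k+1}^{(i)}\bigr)$.
\end{proof}

\begin{example}\label{ex:paths}
Root $P_m$ at one end. Since $R_{P_1}(i)=1$, every path is positively rooted. The next
three values of $R_{P_m}(i)$ are $e_1^{(i)}$, $e_2+e_2^{(i)}$ and
$e_2e_1^{(i)}+2e_3+e_3^{(i)}$, which give
\[
X_{P_2}=2e_2,\qquad X_{P_3}=e_2e_1+3e_3,\qquad X_{P_4}=2e_2^2+2e_3e_1+4e_4.
\]
\end{example}

Now let $w_m(i,j)$ be the total weight of the colourings of $P_m$ whose first vertex has
colour $i$ and whose last vertex has colour $j$. Write $\delta_{ij}$ for the Kronecker
delta.

\begin{lemma}\label{lem:path}
Let $n\geq3$.
\begin{enumerate}
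\item Under the $\{n\}$-evaluation, $w_n(i,j)=1-(n-1)\delta_{ij}$ for all $i,j\leq n$.
\item Under the $\{n,n+1\}$-evaluation, $w_{n+1}(i,j)=1$ for all distinct
$i,j\leq n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both evaluations $e_1=\cdots=e_{n-1}=0$. Hence \eqref{eq:key} and \eqref{eq:plus}
give $R_{P_m}(i)=e_{m-1}^{(i)}$ for $m\leq n$ by induction, that is,
\begin{equation}\label{eq:row}
\sum_jw_m(i,j)=x_ie_{m-1}^{(i)}\qquad(1\leq m\leq n).
\end{equation}
For $i\neq j$ we claim that
\begin{equation}\label{eq:off}
w_m(i,j)=x_ix_je_{m-2}^{(i,j)}\qquad(2\leq m\leq n+1).
\end{equation}
This is clear for $m=2$. If it holds for some $m\leq n$, then by \eqref{eq:row} and
\eqref{eq:basic}
\[
w_{m+1}(i,j)=x_j\sum_{k\neq j}w_m(i,k)
=x_ix_j\bigl(e_{m-1}^{(i)}-x_je_{m-2}^{(i,j)}\bigr)=x_ix_je_{m-1}^{(i,j)}.
\]
When $m$ is the number $q$ of colours, the right sides of \eqref{eq:row} and
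\eqref{eq:off} are both $x_1\cdots x_q=e_q=1$. This proves both parts for $i\neq j$.
In the first part it also shows that $w_n(i,i)+(n-1)=1$.
\end{proof}

\section{The eight combinations}\label{sec:eight}

We need four more families. The \emph{generalized net} $\GN_n$, for $n\geq3$, is the
complete graph $K_n$ with a leaf attached to each of three distinct vertices. The other
three grow from the following graphs, which are rooted at $v$ and drawn in
Figure~\ref{fig:seeds}. The graph $B_0$ is the triangle $vuy$ with a leaf $\ell$
attached to $u$. The graph $T_0$ is the $4$-cycle $vuyz$, and $U_0$ is $T_0$ with a leaf
$\ell$ attached to $u$. Applying $G\mapsto G^+$ to these $m$ times adds a \emph{tail}
of $m$ vertices at $v$, and we call the results $B_m$, $T_m$ and $U_m$. The graphs
$B_m$ and $T_m$ are among the generalized bulls and tadpoles of \cite{DFvW}.

\begin{figure}[ht]
\centering
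\begin{tikzpicture}
\begin{scope}
\node[rt,label=below:$v$] (v) at (1,0) {};
\node[dot,label=below:$u$] (u) at (0,0) {};
\node[dot,label=above:$y$] (y) at (.5,1) {};
\node[dot,label=below:$\ell$] (l) at (-1,0) {};
\draw (l)--(u)--(v)--(y)--(u);
\end{scope}
\begin{scope}[xshift=3.5cm]
\node[rt,label=below:$v$] (v) at (1,0) {};
\node[dot,label=below:$u$] (u) at (0,0) {};
\node[dot,label=above:$y$] (y) at (0,1) {};
\node[dot,label=above:$z$] (z) at (1,1) {};
\draw (v)--(u)--(y)--(z)--(v);
\end{scope}
\begin{scope}[xshift=8cm]
\node[rt,label=below:$v$] (v) at (1,0) {};
\node[dot,label=below:$u$] (u) at (0,0) {};
\node[dot,label=above:$y$] (y) at (0,1) {};
\node[dot,label=above:$z$] (z) at (1,1) {};
\node[dot,label=below:$\ell$] (l) at (-1,0) {};
\draw (l)--(u)--(y)--(z)--(v)--(u);
\end{scope}
\end{tikzpicture}
\caption{The rooted graphs $B_0$, $T_0$ and $U_0$.}
\label{fig:seeds}
\end{figure}

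\begin{lemma}\label{lem:seeds}
The graphs $B_m$, $T_m$ and $U_m$ are $e$-positive for all $m\geq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pendant} it is enough to show that $B_0$, $T_0$ and $U_0$ are
positively rooted. Give $v$ colour $i$, and write $x=x_i$ and $a_k=e_k^{(i)}$, so that
$e_k=a_k+xa_{k-1}$. In each case deleting $v$ leaves a path. The vertices of this path
that may also have colour $i$ are $\ell$ in $B_0$, $y$ in $T_0$, and both $\ell$ and $y$
in $U_0$. We split according to which of them do, and colour the rest without $i$ using
Example~\ref{ex:paths}. This gives
\begin{align*}
R_{B_0}(i)&=(a_2a_1+3a_3)+2xa_2=e_3+e_1a_2+2a_3,\\
R_{T_0}(i)&=(a_2a_1+3a_3)+xa_1^2=e_2a_1+3a_3,\\
R_{U_0}(i)&=(2a_2^2+2a_3a_1+4a_4)+x(a_2a_1+3a_3)+2xa_2a_1+x^2a_1^2\\
          &=e_2^2+e_4+e_2a_2+2e_1a_3+3a_4.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{the:main}
Each of the eight ways of having or lacking the properties claw-free, \ccf\ and
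$e$-positive is realized by infinitely many connected graphs.
\end{theorem}

\begin{proof}
We go through the rows of Table~\ref{tab:eight}. Whenever we show that a graph
contracts to the claw, we do so by naming a set $I$ as in Lemma~\ref{lem:BV}.

\smallskip
\emph{Claw-free, \ccf, $e$-positive:}
A path has no vertex of degree $3$ and contracts only to paths. It is $e$-positive by
Example~\ref{ex:paths} and Lemma~\ref{lem:pendant}.

\smallskip
\emph{Claw-free, \ccf, not $e$-positive:}
See Theorem~\ref{the:towers}.

\smallskip
\emph{Claw-free, not \ccf, $e$-positive:}
In $B_m$, for $m\geq1$, two cliques cover the neighbours of each vertex. Take $I$ to
consist of $\ell$, $y$ and the end of the tail. Lemma~\ref{lem:seeds} gives
$e$-positivity.

\smallskip
\emph{Claw-free, not \ccf, not $e$-positive:}
In $\GN_n$ two cliques cover the neighbours of each vertex, and we take $I$ to be the
three leaves. Under the $\{3,n\}$-evaluation, $K_n$ uses each colour once and has weight
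$e_n=1$, while a leaf whose neighbour has colour $i$ contributes $e_1-x_i=-x_i$. The
total weight is therefore
\[
-(n-3)!\sum_{i,j,k\text{ distinct}}x_ix_jx_k=-6\,(n-3)!\,e_3=-6\,(n-3)!,
\]
and Observation~\ref{obs:eval} applies.

\smallskip
\emph{Not claw-free, \ccf, $e$-positive:}
In $T_m$, for $m\geq1$, the vertex $v$ and its neighbours induce a claw. The vertices
split into the thread $uyz$ and the thread formed by $v$ and the tail, so $T_m$ is \ccf\
by Lemma~\ref{lem:thread}. Lemma~\ref{lem:seeds} gives $e$-positivity.

\smallskip
\emph{Not claw-free, \ccf, not $e$-positive:}
See Theorem~\ref{the:saltires}.

\smallskip
\emph{Not claw-free, not \ccf, $e$-positive:}
In $U_m$, for $m\geq1$, the vertex $v$ and its neighbours induce a claw. Take $I$ to
consist of $\ell$, $y$ and the end of the tail. Lemma~\ref{lem:seeds} gives
$e$-positivity.

\smallskip
\emph{Not claw-free, not \ccf, not $e$-positive:}
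In the star $K_{1,4n-1}$ any three leaves induce a claw with the centre, and serve as
$I$. Under the $\{2\}$-evaluation $x_1x_2=1$ and $x_1^2=x_2^2=-1$, so the two
colourings have total weight $x_1x_2^{4n-1}+x_2x_1^{4n-1}=-2$, and
Observation~\ref{obs:eval} applies.
\end{proof}

\section{Saltires and augmented saltires}\label{sec:saltires}

For $a,b\geq2$, the \emph{saltire graph} $\SA_{a,b}$ consists of a left path $P_a$ and a
right path $P_b$, with each end of the one joined to each end of the other. For $b\geq3$,
the \emph{augmented saltire graph} $\AS_{a,b}$ has one more edge, joining the two ends of
the right path. See Figure~\ref{fig:families}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,4.5}{
\begin{scope}[xshift=\s cm]
\draw (0,0)--(1.2,0)--(0,1.8)--(1.2,1.8)--(0,0);
\draw[dashed] (0,1.8) arc (90:270:.9);
\draw[dashed] (1.2,1.8) arc (90:-90:.9);
\node[dot] at (0,0) {}; \node[dot] at (1.2,0) {};
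\node[dot] at (0,1.8) {}; \node[dot] at (1.2,1.8) {};
\end{scope}}
\draw (5.7,0)--(5.7,1.8);
\begin{scope}[xshift=8.3cm]
\draw (0,0)--(2,0)--(1,.45)--cycle;
\draw (0,1.8)--(2,1.8)--(1,1.35)--cycle;
\draw[dashed] (0,0)--(0,1.8) (1,.45)--(1,1.35) (2,0)--(2,1.8);
\node[dot] at (0,0) {}; \node[dot] at (2,0) {}; \node[dot] at (1,.45) {};
\node[dot] at (0,1.8) {}; \node[dot] at (2,1.8) {}; \node[dot] at (1,1.35) {};
\end{scope}
\end{tikzpicture}
\caption{A saltire, an augmented saltire and a triangular tower. Dashed lines are
threads.}
\label{fig:families}
\end{figure}

\begin{lemma}\label{lem:saclaw}
The graphs $\SA_{a,b}$ and $\AS_{a,b}$ are \ccf. If $a,b\geq3$, then they are not
claw-free.
\end{lemma}

\begin{proof}
The left and right paths are threads, so Lemma~\ref{lem:thread} gives the first claim.
If $a,b\geq3$, then an end of the right path, the vertex next to it on that path, and
the two ends of the left path induce a claw.
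\end{proof}

\begin{lemma}\label{lem:sacoeff}
For $n\geq3$,
\[
[e_{(n^2)}]X_{\SA_{n,n}}=[e_{(n^2)}]X_{\AS_{n,n}}=[e_{(n+1,n)}]X_{\AS_{n,n+1}}
=-n(n-1)(n-2).
\]
\end{lemma}

\begin{proof}
By Observation~\ref{obs:eval}, the first two coefficients are total weights under the
$\{n\}$-evaluation, with $q=n$ colours. The third is a total weight under the
$\{n,n+1\}$-evaluation, with $q=n+1$ colours. Give the ends of the left path colours $i$
and $j$. This leaves $t$ colours for the ends of the right path, where $t=q-1$ if $i=j$
and $t=q-2$ otherwise.

In $\SA_{n,n}$, by Lemma~\ref{lem:path}, the right path then contributes
$t^2-(n-1)t$. This is $0$ if $i=j$ and $-(n-2)$ otherwise. Each of the $n(n-1)$ pairs
$i\neq j$ has $w_n(i,j)=1$, so the total is $-n(n-1)(n-2)$.

In $\AS_{n,q}$ the ends of the right path have different colours, so by
Lemma~\ref{lem:path} that path contributes $t(t-1)$. The total is therefore
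\[
(q-1)(q-2)\sum_iw_n(i,i)+(q-2)(q-3)\sum_{i\neq j}w_n(i,j).
\]
Before evaluation, each of these two sums is a symmetric function of degree $n$, so both
evaluations send it to its coefficient of $e_n$. We may thus compute the sums with the
$\{n\}$-evaluation, where Lemma~\ref{lem:path} gives $n(2-n)$ and $n(n-1)$. The total
becomes $n(q-2)(q-2n+1)$, which is $-n(n-1)(n-2)$ for both $q=n$ and $q=n+1$.
\end{proof}

\begin{theorem}\label{the:saltires}
For every $n\geq3$, the graphs $\SA_{n,n}$, $\AS_{n,n}$ and $\AS_{n,n+1}$ are \ccf, and
are neither claw-free nor $e$-positive. In particular, for every $N\geq6$ some connected
\ccf\ graph on $N$ vertices is not $e$-positive.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:saclaw} and \ref{lem:sacoeff}.
\end{proof}

\section{Triangular towers}\label{sec:towers}

It remains to avoid the claw in both senses at once. For $a,b,c\geq2$, the
\emph{triangular tower graph} $\TT_{a,b,c}$ consists of three disjoint paths $P_a$,
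$P_b$, $P_c$, with their first vertices joined to form a top triangle and their last
vertices joined to form a bottom triangle.

\begin{lemma}\label{lem:ttclaw}
The graph $\TT_{a,b,c}$ is claw-free and \ccf.
\end{lemma}

\begin{proof}
Two cliques cover the neighbours of each vertex, so the graph is claw-free. By
Lemma~\ref{lem:BV} we must show that deleting an independent set $I$ of three vertices
disconnects it. The three paths are threads, so by Lemma~\ref{lem:thread} we may assume
that $I$ meets each of them once. Then no edge joins a vertex that comes before $I$ on
its path to one that comes after $I$ on its path. Vertices of both kinds exist, because
$I$ is neither the top nor the bottom triangle.
\end{proof}

\begin{lemma}\label{lem:ttcoeff}
For $n\geq3$ we have $[e_{(n^3)}]X_{\TT_{n,n,n}}=-n(n-1)^2(n-2)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:eval} and Lemma~\ref{lem:path}, the coefficient is
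\[
\sum_{(i_1,i_2,i_3)}\ \sum_{(j_1,j_2,j_3)}\ \prod_{r=1}^3
\bigl(1-(n-1)\delta_{i_rj_r}\bigr),
\]
where the sums run over the colourings of the top and bottom triangles with $n$ colours.
Fix one of the $n(n-1)(n-2)$ top colourings. The numbers of bottom colourings that agree
with it in $0$, $1$, $2$ or $3$ prescribed positions are $n(n-1)(n-2)$, $(n-1)(n-2)$,
$n-2$ and $1$. Expanding the product, the inner sum is
\[
n(n-1)(n-2)-3(n-1)^2(n-2)+3(n-1)^2(n-2)-(n-1)^3=-(n-1).\qedhere
\]
\end{proof}

\begin{theorem}\label{the:towers}
For every $n\geq3$, the graph $\TT_{n,n,n}$ is claw-free and \ccf, but is not
$e$-positive.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:ttclaw} and \ref{lem:ttcoeff}.
\end{proof}

\begin{remark}
The same proof covers more towers. Let $J$ be the $n\times n$ matrix of ones, let $E$ be
the identity matrix, and put $W=J-(n-1)E$ and $A=J-E$, so that $AW=(n-1)E$. Cut $P_{an}$
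into $a$ copies of $P_n$. By Lemma~\ref{lem:path}, under the $\{n\}$-evaluation the
matrix with entries $w_{an}(i,j)$ is $W(AW)^{a-1}=(n-1)^{a-1}W$. Hence for all $n\geq3$
and $a,b,c\geq1$,
\[
[e_{(n^{a+b+c})}]X_{\TT_{an,bn,cn}}=-n(n-1)^{a+b+c-1}(n-2).
\]
So $\TT_{a,b,c}$ is not $e$-positive whenever $\gcd(a,b,c)\geq3$. The formula also
accounts for the two further negative terms reported at the end of \cite{DFvW}, namely
$-1944e_{(4^6)}$ in $X_{\TT_{8,8,8}}$ and $-768e_{(3^9)}$ in $X_{\TT_{9,9,9}}$.
\end{remark}

\end{document}
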